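\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Stokes waves of every speed with arbitrary vorticity in deep water}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global analytic curves of deep-water Stokes waves assuming only that the primitive of the vorticity function is bounded. No smoothness, decay or local bifurcation condition is imposed. For every admissible wave speed there is a curve along which the wavelength stays between two explicit positive constants and the flow approaches horizontal stagnation. For a prescribed wavelength we give a necessary and sufficient condition for such a curve to exist. We also show that a bounded vorticity function whose primitive is negative somewhere admits no short Stokes waves of any amplitude. For bounded vorticity, the family of fixed speed extends to a continuum that approaches horizontal stagnation on the free surface. At a jump of the vorticity, stagnation can occur first on the internal interface, under an almost flat surface. The continuum then contains waves that carry open regions of dead water.
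\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two-dimensional periodic gravity waves on a rotational flow of infinite depth. Let $\gamma$ be the vorticity function and $\Gamma(p)=\int_0^p\gamma(-s)\dd s$. Gui, Wang, Yang and Zhang \cite[Theorem 2.1]{GWYZ} obtained a connected set of $2\pi$-periodic waves under the following hypotheses. The function $\gamma$ is piecewise $C^{1,\alpha}$ with one jump, is $O(s^{-2-r})$, tends to zero in a local H\"older norm, and satisfies
\begin{equation}\label{old}
\int_{-\infty}^0\Big\{2(2\Gamma-2\Gamma_{\inf})^{3/2}+(2\Gamma-2\Gamma_{\inf})^{1/2}\Big\}e^{2p}\dd p<g .
\end{equation}
Their set contains a laminar flow, and a sequence along which either the wave speed is unbounded or the flow approaches horizontal stagnation.

Condition \eqref{old} limits the strength of the shear, and our first aim is to remove it. If the speed is prescribed instead of the period, we show that all the above hypotheses can be dropped: it suffices that $\Gamma$ be bounded and measurable. If the period is prescribed, some hypothesis is unavoidable, and we find the exact one. Our second aim is to locate the stagnation and to continue beyond it. Here a jump of $\gamma$ has an effect that cannot occur for Lipschitz vorticity.

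\subsection{The historical background}

The global theory of rotational waves began with Constantin and Strauss \cite{CS04}, who later allowed discontinuous vorticity \cite{CS11}. Both papers treat finite depth. Deep water was studied by Hur \cite{Hur06,Hur11} for smooth, decaying vorticity, under a local bifurcation condition such as \eqref{old}. She overcame the failure of the Fredholm property by regularization and Whyburn's lemma, located the stagnation for monotone vorticity of one sign, and asked for a bound on the speed. The paper \cite{GWYZ} extends her method to a jump in the vorticity.

We take the idea of using the wavelength as the parameter from Kozlov and Lokharu \cite{KL}. They work in finite depth with smooth vorticity and a fixed Bernoulli constant. They prove a lower bound for the wavelength in that setting, and their curves may end in solitary waves. The elliptic equation for the flow angle, on which our wavelength bounds rest, is known; see Hamel and Nadirashvili \cite{HN}.

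In finite depth, stagnation in the interior of flows with shear layers was observed numerically by Ko and Strauss \cite{KS} and by Chen, Basu and Martin \cite{CBM}. The latter authors also found a branch that is not connected to the laminar flows. Theorems \ref{thm3}(2) and \ref{thm2}(3) establish related phenomena in deep water. Waves with closed streamlines are constructed in \cite{CSV,WW}. The waves of Theorem \ref{thm3} are of a different kind, since their flow never reverses. We know of no earlier construction of Stokes waves with an open stagnant region.

\subsection{The plan of the paper}

Section 2 formulates the problem and states the results. In Section 3 we take the slope of the streamlines and the dynamic pressure as unknowns. Both have zero horizontal mean, so the resulting first-order system is Fredholm and needs no regularization. In Section 4 we bound the wavelength of an arbitrary Stokes wave from both sides by a length--area argument. Section 5 constructs the global curves. Section 6 treats the location of stagnation and the waves with dead water.

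\section{Equivalent formulations and main results}

\subsection{Governing equations in velocity field formulation}
In a frame moving with the wave speed $c$, the fluid occupies $\Omega=\{y<\eta(x)\}$ and has free surface $S=\{y=\eta(x)\}$. We write the pressure as $P_{atm}+P-gy$, so that $P$ is the dynamic pressure. The velocity $(u,v)$ satisfies
\begin{equation}\label{euler}
\begin{gathered}
(u-c)u_x+vu_y=-P_x,\quad (u-c)v_x+vv_y=-P_y,\quad u_x+v_y=0\quad\text{in }\Omega,\\
v=(u-c)\eta',\quad P=g\eta\quad\text{on }S .
\end{gathered}
\end{equation}
The wavelength is $L=2\pi/k$, and $\langle\cdot\rangle$ denotes the mean over one period.

\subsection{Governing equations in stream function formulation}
Let $\psi_x=-v$ and $\psi_y=u-c$, with $\psi=0$ on $S$, and put $U=c-u$ and $V=|\nabla\psi|$. Set
\[
\Gamma_{\inf}=\essinf\Gamma,\qquad \lambda_0=-2\Gamma_{\inf},\qquad a(p)=\sqrt{\lambda+2\Gamma(p)}\quad(\lambda>\lambda_0),
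\]
and $a_-=\essinf a$, $a_+=\esssup a$. The problem becomes
\begin{equation}\label{stream}
\begin{cases}
-\Delta\psi=\gamma(\psi)&\text{in }\Omega,\\
\psi=0,\quad V^2+2g\eta=\lambda&\text{on }S,\\
\nabla\psi+(0,a(-\psi))\to0&\text{as }y\to-\infty,
\end{cases}
\end{equation}
and $P$ is given by Bernoulli's law
\begin{equation}\label{bern}
V^2+2P=a^2(-\psi).
\end{equation}
If $\Gamma$ has a limit $\Gamma_\infty$ at $-\infty$, the last condition in \eqref{stream} reads $\nabla\psi\to(0,-c)$ with $c^2=\lambda+2\Gamma_\infty$. Thus prescribing $\lambda$ means prescribing the speed.

\subsection{Governing equations in height function formulation}
If $U>0$, put $q=x$, $p=-\psi$ and $h(q,p)=y$ on $D=\R\times(-\infty,0)$. Then $\eta=h(\cdot,0)$ and
\[
U=\frac1{h_p},\qquad \psi_x=\frac{h_q}{h_p},\qquad P=\frac{a^2}2-\frac{1+h_q^2}{2h_p^2}.
\]
As in \cite{CS11}, the weak formulation involves only $\Gamma$. \emph{From now on $\Gamma$ is any function in $L^\infty(-\infty,0)$}, unless more is stated. Jumps of $\Gamma$ represent vortex sheets.

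Let $\Sigma=(\R/L\mathbb Z)\times(-\infty,0)$. A \emph{wave} is a Lipschitz function $h$ on $\overline D$, even and $L$-periodic in $q$, such that $\essinf h_p>0$, $(h_q,h_p-1/a)\to0$ as $p\to-\infty$, and
\begin{equation}\label{weak}
\iint_\Sigma\Big(\frac{h_q}{h_p}\phi_q+P\phi_p\Big)\dd q\dd p=g\int_0^L\eta\,\phi(q,0)\dd q
\end{equation}
for all Lipschitz $\phi$ on $\Sigma$ with bounded support. It is a \emph{Stokes wave} if $h_q\le0$ for $0<q<L/2$ and $h_q\not\equiv0$. The laminar flow is $H(p)=\int_0^pa^{-1}$. The height function of \cite{GWYZ} is our $h-\lambda/2g$.

Test functions $\phi(p)$ show that $\langle P\rangle$ equals the constant $g\langle\eta\rangle$. Since $P\to0$ at infinite depth,
\begin{equation}\label{mean}
\langle\eta\rangle=0,\qquad\langle P\rangle=0,\qquad \langle V^2\rangle=a^2\quad\text{for a.e. }p .
\end{equation}
This is the mean-flux identity of \cite{GWYZ}. It shows that $\lambda>\lambda_0$ covers all speeds at which a wave can exist.

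The dispersion relation is $G(\lambda,k)=g$, where
\begin{equation}\label{G}
G(\lambda,k)=\min\Big\{\int_{-\infty}^0\big(a^3\varphi'^2+k^2a\varphi^2\big)\dd p:\ \varphi\in H^1,\ \varphi(0)=1\Big\}.
\end{equation}
Let $G_0(k)=\inf_{\lambda>\lambda_0}G(\lambda,k)$. This is the infimum in \eqref{G} with $a$ replaced by $(2\Gamma-2\Gamma_{\inf})^{1/2}$.

\subsection{Main results}
By an \emph{analytic curve} we mean a continuous curve, parametrized by $s\ge0$, with a real-analytic reparametrization near each point. The underlying space is defined in Section 3. Convergence in it implies uniform convergence of $\nabla h$ as a function of $(kq,p)$.

\begin{theorem}\label{thm1}
For every $\Gamma\in L^\infty$ and every $\lambda>\lambda_0$ there is an analytic curve $\mathcal K=\{(L(s),h(s)):s\ge0\}$ of waves with this value of $\lambda$ such that
\begin{enumerate}
\item $h(0)=H$, and $h(s)$ is a Stokes wave for every $s>0$;
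\item $\dfrac{a_-^4}{700\,a_+^2}\le gL(s)\le1500\,a_+^2$ for all $s$;
\item $\sup_D h_p(s)\to\infty$ as $s\to\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm2}
Let $\Gamma\in L^\infty$ and $L=2\pi/k$.
\begin{enumerate}
\item If $G_0(k)<g$, there is an analytic curve $(\lambda(s),h(s))$ of $L$-periodic waves which starts at a laminar flow and consists of Stokes waves for $s>0$. Along it $\lambda(s)$ is bounded and $\sup_Dh_p(s)\to\infty$. If $G_0(k)\ge g$, no laminar flow is a limit of non-laminar $L$-periodic waves.
\item Suppose also that $\gamma\in L^\infty$. If $\Gamma\ge0$, then $G_0(k)<g$ for every $k$. Otherwise there is $L_0>0$ such that no Stokes wave has period less than $L_0$, whatever its speed and amplitude.
\item There are a smooth compactly supported $\gamma$ and a wavenumber $k$ with $G_0(k)>g$ for which a Stokes wave of period $2\pi/k$ exists.
\end{enumerate}
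\end{theorem}

To pass through interior stagnation we return to the stream function. Let $\gamma\in L^\infty$. A \emph{generalized wave} is a triple $(L,\eta,\psi)$, even and $L$-periodic in $x$, with $\eta\in C^1$, $\psi\in C^1(\overline\Omega)\cap W^{2,2}_{\rm loc}(\Omega)$ and
\[
U\ge0\ \text{ in }\Omega,\qquad U>0\ \text{ on }S,\qquad \psi_x\le0\ \text{ for }0<x<L/2,
\]
which satisfies \eqref{stream}, the first equation being imposed a.e.\ on $\{\nabla\psi\ne0\}$. With $P$ given by \eqref{bern}, it solves \eqref{euler} a.e.\ in $\Omega$ and has bounded vorticity. Convergence of such triples means convergence of $L$, and convergence in $C^1_{\rm loc}$ of $\eta$ and of $\psi(x,\eta(x)+y)$ on $\{y\le0\}$.

\begin{theorem}\label{thm3}
Let $\gamma$ and $\Gamma$ be bounded and let $\lambda>\lambda_0$.
\begin{enumerate}
\item The curve $\mathcal K$ lies in a connected set $\mathcal C$ of generalized waves with the same $\lambda$ and the same bounds on $L$, such that
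\[
\inf_{\mathcal C}\ \min_S\,(c-u)=0 .
\]
Only the initial point of $\mathcal K$ has a flat surface. If $\gamma$ is Lipschitz, then $\min_S(c-u)\to0$ already along $\mathcal K$.
\item Suppose that $\gamma$ is Lipschitz on $[0,\psi_0)$ and on $(\psi_0,\infty)$, and that
\begin{equation}\label{jump}
\inf_{[0,\psi_0)}\gamma>0>\gamma(\psi_0+),\qquad\Gamma(-\psi_0)=\Gamma_{\inf}.
\end{equation}
For every $\delta>0$ there is $\lambda_1>\lambda_0$ such that the following holds for $\lambda_0<\lambda<\lambda_1$. All waves on $\mathcal K$ have $\max|\eta'|<\delta$. For each $\eps>0$, $c-u$ is bounded away from zero on $\{|\psi-\psi_0|\ge\eps\}$, uniformly along $\mathcal K$. The set $\mathcal C$ contains waves for which $\{\psi=\psi_0\}$ has non-empty interior, so that $(u,v)=(c,0)$ on an open set.
\end{enumerate}
\end{theorem}

\begin{remark}
(1) The choice $\varphi=e^p$ shows that \eqref{old} implies $G_0(1)<g$. Hence Theorem \ref{thm2}(1) applies to every vorticity function admitted in \cite{GWYZ}. It gives a curve in place of a connected set and excludes the alternative $c\to\infty$. For such $\gamma$, the bootstrap in the proof of \cite[Lemma 6.1]{GWYZ} shows that our waves are piecewise $C^{3,\alpha}$. The inequality $G_0(k)<g$ is a Rayleigh quotient condition of the type used in \cite{CS04,Hur11}.

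(2) Condition \eqref{jump} holds, for example, if $\gamma=1$ on $[0,1)$ and $\gamma$ is smooth, non-positive and compactly supported on $[1,\infty)$ with $\gamma(1)<0$. So an approach to stagnation need not involve waves of large amplitude.

(3) The numerical constants are not optimal. We do not determine the shortest period of a Stokes wave; by Theorem \ref{thm2}(3), linear theory does not predict it. Nor do we decide whether the degeneration in Theorem \ref{thm3}(1) is a stagnant crest or a vertical tangent.
\end{remark}

\section{The related first-order system and laminar flows}

\subsection{The operator equation}
Put $f=h_q$ and $Z=(f,P)$. Then
\[
h_p=R:=\Big(\frac{1+f^2}{a^2-2P}\Big)^{1/2},\qquad V^2=a^2-2P .
\]
With $\Phi(p,Z)=(R,-f/R)$, equation \eqref{weak} formally becomes
\begin{equation}\label{sys}
Z_p=\partial_q\Phi(p,Z)=MZ_q\quad\text{in }\Sigma,\qquad P_q=gf\quad\text{on }p=0,
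\end{equation}
where
\begin{equation}\label{M}
M=\begin{pmatrix}m_0&m_1\\-m_2&m_0\end{pmatrix},\qquad m_0=\frac{f}{V\sqrt{1+f^2}},\quad m_1=\frac R{V^2},\quad m_2=\frac V{(1+f^2)^{3/2}} .
\end{equation}

Let $X$ be the space of pairs $Z=(f,P)$ with $Z,Z_q\in H^1(\Sigma)$, $f$ odd, $P$ even and $\langle P\rangle=0$. By Poincar\'e's inequality, $\|Z_q\|_{H^1}$ is a norm on $X$. Let $Y$ be the space of triples $(r_1,r_2,r_3)$ in which $r_1,r_2\in L^2_pH^1_q$, $r_3\in H^{3/2}(\R/L\mathbb Z)$, $r_1$ is odd, and $r_2,r_3$ are even with zero mean. When $k$ varies, we regard all functions as $2\pi$-periodic functions of $kq$. Then $k$ enters only as a factor in $\partial_q$. Define
\[
F(\lambda,k,Z)=\Big(Z_p-\partial_q\Phi(p,Z),\ (P-g\,\partial_q^{-1}f)\big|_{p=0}\Big)
\]
on the open set $\mathcal O=\{\lambda>\lambda_0,\ k>0,\ \essinf(a^2-2P)>0\}\subset\R^2\times X$. Here $\partial_q^{-1}$ is the primitive with zero mean.

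We shall use the identity
\begin{equation}\label{jac}
\iint_\Sigma(\phi_p\chi_q-\phi_q\chi_p)\dd q\dd p=\int_{p=0}\phi\,\chi_q\dd q,\qquad\phi,\chi\in H^1(\Sigma),
\end{equation}
whose right side is the pairing of $H^{1/2}$ with $H^{-1/2}$.

\begin{lemma}[Linear estimate]\label{lin}
Let $M$ be a bounded measurable matrix of the form \eqref{M}, with $m_1,m_2$ bounded below by a positive constant. If $W=(W_1,W_2)\in H^1(\Sigma)$ and $\langle W\rangle=0$, then
\[
\|W\|_{H^1}\le C\big(\|W_p-MW_q\|_{L^2}+\|W_2(\cdot,0)\|_{H^{1/2}}\big).
\]
\end{lemma}
\begin{proof}
With $r=W_p-MW_q$ we have
\[
W_{1p}W_{2q}-W_{1q}W_{2p}=m_2W_{1q}^2+m_1W_{2q}^2+r_1W_{2q}-r_2W_{1q}.
\]
By \eqref{jac} and the trace inequality,
$\|W_q\|_{L^2}^2\le C\|W\|_{H^1}(\|r\|_{L^2}+\|W_2(\cdot,0)\|_{H^{1/2}})$. Finally $\|W\|_{H^1}\le C(\|W_q\|_{L^2}+\|r\|_{L^2})$, by the equation and Poincar\'e's inequality.
\end{proof}

\begin{lemma}[Fredholm property]\label{fred}
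The map $F:\mathcal O\to Y$ is real analytic, and $D_ZF$ is Fredholm of index zero at every point of $\mathcal O$.
\end{lemma}
\begin{proof}
The space $\mathcal B=\{w\in L^\infty_pH^1_q:w_q\in L^2_pH^1_q\}$ is a Banach algebra with unit. It contains $a^2$ and the components of elements of $X$. If $w\in\mathcal B$ and $\essinf w>0$, all real powers of $w$ lie in $\mathcal B$ by the chain rule, and they depend analytically on $w$ by the binomial series. Since $\partial_q:\mathcal B\to L^2_pH^1_q$ is bounded, $F$ is analytic.

The derivative is $\mathcal LW=(W_p-(MW)_q,\ (W_2-g\partial_q^{-1}W_1)|_{p=0})$, and the entries of $M$ lie in $\mathcal B$. Lemma \ref{lin}, applied to $W_q$, gives
\[
\|W\|_X\le C\big(\|\mathcal LW\|_Y+\|2M_qW_q+M_{qq}W\|_{L^2}+\|W_1(\cdot,0)\|_{H^{1/2}}\big).
\]
We have $M_q\in L^4$ and $M_{qq}\in L^2$. The map $W\mapsto(W,W_q)$ from $X$ to $L^\infty\times L^4$ is bounded, and it is compact after restriction to any bounded part of $\Sigma$. Hence the last two terms are norms of compact operators, and $\mathcal L$ is semi-Fredholm.

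The same argument applies along the linear homotopy to $m_0=0$, $m_1=m_2=1$, $g=0$. Its endpoint is the Cauchy--Riemann operator with Dirichlet data for $W_2$. This operator is injective with closed range by Lemma \ref{lin}. It is onto, because each Fourier mode can be solved explicitly. The index is therefore zero.
\end{proof}

The differential of the map $\nabla h\mapsto(h_q/h_p,P)$ is the positive definite matrix
\[
A=\begin{pmatrix}R^{-1}&-fR^{-2}\\-fR^{-2}&(1+f^2)R^{-3}\end{pmatrix}.
\]

\begin{lemma}[Regularity]\label{reg}
The correspondence $h\mapsto Z$ is a bijection between waves and zeros of $F$. For every wave,
\begin{equation}\label{feq}
\iint_\Sigma A\nabla f\cdot\nabla\phi\dd q\dd p=g\int_{p=0}f\phi\dd q\qquad(\phi\in H^1(\Sigma)).
\end{equation}
Moreover $Z$ is H\"older continuous, $\|Z\|_X\le C$, and $\|Z\|_{H^1(\{p<-T\})}\le Ce^{-T/C}$. Here $C$ depends only on $g$ and on bounds for $a_+$, $L^{\pm1}$, $|h_q|$ and $h_p^{\pm1}$.
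\end{lemma}
\begin{proof}
A zero of $F$ gives the wave $h=P(q,0)/g-\int_p^0R$.

Conversely, let $h$ be a wave, and let $\delta_\tau$ denote a difference quotient in $q$. By \eqref{weak}, the bounded function $\delta_\tau h$ satisfies \eqref{feq}, for test functions of bounded support, with an averaged matrix that is uniformly elliptic. Test with $(1+p/n)_+^2\,\delta_\tau h$, let $n\to\infty$, and then let $\tau\to0$. This gives $\|\nabla f\|_{L^2}\le C$ and \eqref{feq}. We have $(f/R,P)_q=A\nabla f$ and $P_p=-(f/R)_q$. In view of \eqref{mean}, it follows that $\|Z\|_{H^1}\le C$, that $P=g\eta$ on $p=0$, and that \eqref{sys} holds.

Reflect $f$ evenly across $p=0$. The reflected function solves a uniformly elliptic equation in divergence form whose right side is the divergence of the bounded field $(0,-gf(q,0)\operatorname{sgn}p)$. For such equations, Meyers' theorem \cite{Meyers} bounds the gradient locally in $L^r$, for some $r>2$, by the local $L^2$ norm of the solution and the local $L^r$ norm of the field. Thus
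\begin{equation}\label{meyers}
\|\nabla Z\|_{L^r(Q)}\le C\quad\text{for every unit square }Q\subset D,
\end{equation}
and $Z$ is H\"older continuous. This step is local: it uses bounds on $\nabla h$ only near the set on which $\nabla Z$ is estimated.

The function $W=\delta_\tau Z$ satisfies $|W_p-M(\cdot+\tau,\cdot)W_q|\le C|W||Z_q|$, and $W_2=g\delta_\tau\eta$ is bounded in $H^{1/2}$ on $p=0$. By \eqref{meyers} and the compact embedding $H^1(Q)\subset L^{2r/(r-2)}(Q)$,
\[
\big\||W||Z_q|\big\|_{L^2}\le\eps\|W\|_{H^1}+C_\eps\|W\|_{L^2}.
\]
Lemma \ref{lin} now gives $\|W\|_{H^1}\le C$, and so $\|Z\|_X\le C$.

Finally let $E(p)$ be the integral of $m_2f_q^2+m_1P_q^2$ below the level $p$. By \eqref{jac} and Poincar\'e's inequality, $E(p)=\int_0^LfP_q\dd q\le CE'(p)$. This proves the decay.
\end{proof}

\subsection{Identities in the physical plane}
The map $(q,p)\mapsto(x,y)$ is bi-Lipschitz. Let $\theta=\arctan f$, so that $\nabla\psi=V(\sin\theta,-\cos\theta)$. Since $\partial_x=\partial_q-V\sin\theta\,\partial_p$ and $\partial_y=V\cos\theta\,\partial_p$, the system \eqref{sys} becomes
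\begin{equation}\label{CR}
P_x=V^2\theta_y,\qquad P_y=-V^2\theta_x .
\end{equation}
Put $J=V^2|\nabla\theta|^2=V^{-2}|\nabla P|^2$. Integrals over $\Omega$ and $S$ are taken over one period, and $\dd\ell$ is arclength. We write $\Omega^+$ and $S^+$ for the parts where $0<x<L/2$. On $S$ we have $\dd P=g\sin\theta\dd\ell$, so \eqref{jac} gives
\begin{equation}\label{theta}
\iint_\Omega V^2\nabla\theta\cdot\nabla\phi\dd x\dd y=g\int_S\phi\sin\theta\dd\ell\qquad(\phi\in H^1).
\end{equation}

\begin{lemma}\label{ident}
Every wave satisfies
\begin{gather}
|\theta|\le\max_S|\theta|,\qquad g\min\eta\le P\le g\max\eta,\label{max}\\
\iint_\Omega|\nabla\psi+(0,a(-\psi))|^2\dd x\dd y\le2g\int_0^L\eta^2\dd x.\label{energy}
\end{gather}
For a Stokes wave and every interval $I$,
\begin{equation}\label{area}
\iint_{\Omega^+\cap\{P\in I\}}J\dd x\dd y\le\frac\pi2|I| .
\end{equation}
\end{lemma}
\begin{proof}
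The choice $\phi=(\theta-\max_S\theta)_+$ in \eqref{theta}, together with the oddness of $\theta$, gives the first bound in \eqref{max}. Next take $\phi=\theta\rho(P)$ in $\Omega^+$ and $\phi=0$ elsewhere, with $\rho$ Lipschitz. Since $\nabla\theta\cdot\nabla P=0$,
\begin{equation}\label{rho}
\iint_{\Omega^+}\rho(P)J\dd x\dd y=\int_{S^+}\rho(P)\,|\theta|\,|\dd P| .
\end{equation}
If $\rho\ge0$ vanishes exactly on the range of $g\eta$, we find that $\nabla P=0$ a.e.\ where $P$ is outside this range. This gives the second bound in \eqref{max}. For a Stokes wave $P$ is monotone on $S^+$, and \eqref{area} follows from \eqref{rho} by approximation.

By the exponential decay of $Z$, we may take $\phi=h-H$ in \eqref{weak}. Since $\dd q\dd p=U\dd x\dd y$, the result is
\[
g\int_0^L\eta^2\dd x=\iint_\Omega\frac{a+U}{2a}\big(\psi_x^2+(a-U)^2\big)\dd x\dd y,
\]
which implies \eqref{energy}.
\end{proof}

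\begin{lemma}[Compactness]\label{comp}
For each $N$, the set of waves with $\lambda\le N$, $1/N\le L\le N$ and $h_p\le N$ is a compact subset of $\mathcal O$.
\end{lemma}
\begin{proof}
We have $V\ge1/N$, so $\lambda\ge\lambda_0+N^{-2}$ by \eqref{mean}. Also $f^2\le N^2(a_+^2-2P)$ in $\overline D$, and in particular $\eta'^2\le N^2(a_+^2-2g\eta)$. As $\eta$ vanishes somewhere, $\eta$ is uniformly bounded. By \eqref{max}, so are $P$, $V$, $f$ and $1/h_p$. Hence Lemma \ref{reg} applies uniformly.

Given a sequence in the set, pass to a subsequence such that $(\lambda_n,k_n)$ converges and $Z_n\rightharpoonup Z$ in $X$. By Rellich's theorem and the uniform decay, $W_n=(Z_n)_q$ converges to $Z_q$ in $L^2$. By interpolation it converges in $L^4$ and in $L^\infty_pL^2_q$. Thus $Z_n\to Z$ uniformly, $M_n\to M$ in $L^\infty$, and the limit is a wave. In the equation
\[
(W_n)_p-M_n(W_n)_q=D_Z^2\Phi(p,Z_n)[W_n,W_n]
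\]
the right side converges in $L^2$. The boundary values $(P_n)_q=gf_n$ converge in $H^{1/2}$. Lemma \ref{lin}, applied to $W_n-Z_q$, shows that $Z_n\to Z$ in $X$.
\end{proof}

\subsection{The dispersion relation and the nodal pattern}
In the variable $y=H(p)$, the integral in \eqref{G} is $\int a^2(\varphi_y^2+k^2\varphi^2)\dd y$. Therefore
\begin{equation}\label{Gb}
a_-^2k\le G(\lambda,k)\le a_+^2k .
\end{equation}
The minimizer $\varphi$ is positive and depends analytically on $(\lambda,k)$. It spans the $H^1$ solutions of $(a^3\varphi')'=k^2a\varphi$, and $(a^3\varphi')(0)=G$. Moreover
\begin{equation}\label{Gd}
G_k=2k\int a\varphi^2\dd p>0,\qquad G_\lambda=\frac12\int\big(3a\varphi'^2+k^2a^{-1}\varphi^2\big)\dd p>0 .
\end{equation}

At a point of $\mathcal O$, let $\sigma_1\le\sigma_2\le\cdots$ be the eigenvalues of the Steklov problem
\[
\iint_\Sigma A\nabla w\cdot\nabla\phi=\sigma\int_{p=0}w\phi
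\]
in the space of odd functions in $H^1(\Sigma)$. The trace map is compact, so they are given by the min--max principle. They depend continuously on $k$ and on $A\in L^\infty$. At a laminar flow $A=\operatorname{diag}(a,a^3)$ and $\sigma_n=G(\lambda,nk)$.

\begin{lemma}\label{nodal}
We have $\sigma_1<\sigma_2$. An eigenfunction has one sign in the half-period $0<q<L/2$ if and only if it belongs to $\sigma_1$, and then it does not vanish in $(0,L/2)\times(-\infty,0]$. For every non-laminar wave, $g$ is an eigenvalue with eigenfunction $f$. In particular a Stokes wave has $\sigma_1=g$ and $\theta<0$ in $\Omega^+\cup S^+$.
\end{lemma}
\begin{proof}
If an eigenfunction is non-negative in the half-period, its even reflection across $p=0$ is a supersolution. By the weak Harnack inequality \cite[Theorem 8.18]{GT} it is positive up to $p=0$. If $w$ minimizes the Rayleigh quotient, so does the odd extension of $|w|$ from the half-period. Hence first eigenfunctions have a strict sign, and $\sigma_1$ is simple. The other eigenfunctions are orthogonal to the first one on $p=0$, so they change sign. The remaining assertions follow from \eqref{feq}.
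\end{proof}

\section{Bounds for the wavelength}

The two lemmas of this section hold for all Stokes waves, however close to stagnation.

\begin{lemma}[Upper bound]\label{upper}
Every Stokes wave satisfies $gL\le1500\,a_+^2$.
\end{lemma}
\begin{proof}
Let $\phi\in H^1$ be bounded, with bounded support in $\{0\le x\le L/2\}$. Use $\phi^2/(|\theta|+t)$ as a test function in \eqref{theta}, complete the square, and let $t\downarrow0$. Since $\theta<0$ on $S^+$ and $\sin|\theta|\ge2|\theta|/\pi$, we obtain
\begin{equation}\label{stab}
\frac{2g}\pi\int_{S^+}\phi^2\dd\ell\le\iint_{\Omega^+}V^2|\nabla\phi|^2\dd x\dd y .
\end{equation}

Put $K=a_+^2/2$, so that $g\eta\le K$. As $\eta$ has zero mean and decreases on $[0,L/2]$, we have $\eta(0)+\eta(L/4)\ge0$. Thus $P\ge-K$ on the part of $S$ where $0\le x\le L/4$.

Let $d$ be the distance to the point $(L/8,\eta(L/8))$, and let $\chi=(1-8d/L)_+$. Let $\rho$ be continuous, equal to $0$ on $(-\infty,-2K]$, equal to $1$ on $[-K,\infty)$, and affine in between. Take $\phi=\chi\rho(P)$. Then $\int_{S^+}\phi^2\dd\ell\ge L/12$.

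Where $P\ge-2K$ we have $V^2\le3a_+^2$. Hence $\iint V^2\rho(P)^2|\nabla\chi|^2\le3\pi a_+^2$. By \eqref{area},
\[
\iint_{\Omega^+}V^2|\nabla\rho(P)|^2=K^{-2}\iint_{\Omega^+\cap\{-2K<P<-K\}}V^4J\le36\cdot\frac\pi2K=9\pi a_+^2 .
\]
So \eqref{stab} gives $gL/(6\pi)\le24\pi a_+^2$, and $144\pi^2<1500$.
\end{proof}

\begin{lemma}[Lower bound]\label{lower}
Let $0<\eps\le\infty$, and suppose that $a\ge b>0$ a.e.\ on $(-\eps,0)$. Then every Stokes wave satisfies
\[
L\ge\min\Big\{\frac{b^4}{700\,g\,a_+^2},\ \frac{\eps}{2a_+}\Big\}.
\]
\end{lemma}
\begin{proof}
Suppose that $L$ is smaller than both numbers. Put $K=b^2/8$, and note that $gL<K$.

\emph{Step 1: $g|\eta|<K$.} If this fails, the heights of the points of $S^+$ cover an interval $I\subset[-K/g,K/g]$ of length $K/g$, because $\eta$ vanishes somewhere. The heights of the points where $|\eta'|<1$ form a set of measure at most $L/2\le K/(2g)$.

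For any other height $y\in I$, start from the corresponding point of $S^+$ and move horizontally to the left until $|P|=2K$ or $x=0$. For a.e.\ such $y$ we have $V^2\le a_+^2+4K\le\frac32a_+^2$ on this segment. Therefore $\psi<a_+L<\eps$ on it, and consequently $V^2\ge b^2-4K=b^2/2$. Along the segment, either $P$ changes by at least $K$ or $\theta$ changes by at least $\pi/4$. Its length is at most $L/2$, so the Cauchy--Schwarz inequality gives
\[
\int J\dd x\ge\frac2L\min\Big\{\frac{2K^2}{3a_+^2},\ \frac{\pi^2b^2}{32}\Big\}=\frac{4K^2}{3a_+^2L}.
\]
Integrate in $y$ and apply \eqref{area} to the interval $[-2K,2K]$. We obtain
\[
\frac K{2g}\cdot\frac{4K^2}{3a_+^2L}\le2\pi K .
\]
Thus $gL\ge b^4/(192\pi a_+^2)$, a contradiction since $192\pi<700$.

\emph{Step 2.} By Step 1 and \eqref{max}, $|P|<K$ and $V^2\le\frac54a_+^2$ in $\Omega$. Each point of $Q=\Omega^+\cap\{y>\min\eta-L\}$ is joined to $S$ by a segment in $\overline\Omega$ of length at most $\sqrt5L/2$. Hence $\psi<\eps$ and $V^2\ge\frac34b^2$ in $Q$.

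Every horizontal section of $Q$ is an interval of length at most $L/2$ that starts on $x=0$, where $\theta=0$. Therefore
\[
\int_{S^+}\theta^2|\dd y|\le\frac L2\iint_Q\theta_x^2,\qquad\iint_Q\theta^2\le\frac{L^2}8\iint_Q\theta_x^2 .
\]
Using the vertical segments of length $L$ below $S^+$, we also get
\[
\int_{S^+}\theta^2\dd x\le\frac1L\iint_Q\theta^2+2\iint_Q|\theta\theta_y|\le\frac L2\iint_Q|\nabla\theta|^2 .
\]
Since $\dd\ell\le\dd x+|\dd y|$, identity \eqref{rho} with $\rho=1$ yields
\[
\frac34b^2\iint_Q|\nabla\theta|^2\le g\int_{S^+}\theta\sin\theta\dd\ell\le gL\iint_Q|\nabla\theta|^2 .
\]
So $gL\ge\frac34b^2$, which is again a contradiction.
\end{proof}

\section{The global bifurcation}

We use the theorem of Dancer, Buffoni and Toland on analytic bifurcation in a cone \cite[Theorems 9.1.1 and 9.2.2]{BT}. The compactness hypothesis and the conclusion are stated in the corrected form of \cite[Theorem 6]{CSV}.

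\begin{theorem}\label{BT}
Let $X,Y$ be Banach spaces and $X_+\subset X$ a closed convex cone. Let $\mathcal U\subset\R\times X$ be open and contain $\R\times\{0\}$, and let $F:\mathcal U\to Y$ be real analytic with $F(t,0)=0$. Assume the following.
\begin{itemize}
\item[(H1)] $D_ZF$ is Fredholm of index zero at every zero of $F$. The set $\mathcal U$ is a union of bounded closed sets $Q_j\subset\operatorname{int}Q_{j+1}$, each of which meets $F^{-1}(0)$ in a compact set.
\item[(H2)] The kernel of $D_ZF(t_*,0)$ is spanned by some $Z_*\ne0$, and $\partial_tD_ZF(t_*,0)Z_*$ is not in the range of $D_ZF(t_*,0)$.
\item[(H3)] The local bifurcation curve $(t(s),sZ_*+o(s))$ lies in $\R\times X_+$ for small $s>0$.
\item[(H4)] If $D_ZF(t,0)W=0$ with $W\in X_+\setminus\{0\}$, then $t=t_*$ and $W$ is a positive multiple of $Z_*$.
\item[(H5)] The zeros of $F$ in $\R\times(X_+\setminus\{0\})$ form a relatively open subset of $F^{-1}(0)$.
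\end{itemize}
Then the half $s\ge0$ of the local curve extends to an analytic curve of zeros with $Z(s)\in X_+\setminus\{0\}$ for $s>0$, which eventually leaves every compact subset of $\mathcal U$.
\end{theorem}

In \cite{BT} it is also assumed that $t$ is not constant on the local curve. This can always be arranged by replacing $t$ with $t$ plus a bounded linear functional of $Z$, which affects none of the hypotheses.

\begin{lemma}\label{curve}
Let $G(\lambda_*,k_*)=g$. Either fix $\lambda=\lambda_*$ and put $t=\log k$, or fix $k=k_*$ and put $t=\log(\lambda-\lambda_0)$. In both cases Theorem \ref{BT} applies to $F$ with $X_+=\{Z:f\le0\text{ for }0<q<L/2\}$.
\end{lemma}
\begin{proof}
Take $Q_j=\{|t|\le j,\ \|Z\|_X\le j,\ \essinf(a^2-2P)\ge1/j\}$. Then (H1) follows from Lemmas \ref{fred} and \ref{comp}.

The operator $\mathcal L(t)=D_ZF(t,0)$ has $m_0=0$, $m_1=a^{-3}$ and $m_2=a$. It acts separately on each Fourier mode. Let $\varphi$ be the minimizer in \eqref{G} and put
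\[
Z^t=(-k\varphi\sin kq,\ a^3\varphi'\cos kq).
\]
This function spans the solutions of the two interior equations in the first mode, and
\begin{equation}\label{LZ}
\mathcal L(t)Z^t=(0,0,(G-g)\cos kq).
\end{equation}
In the same way, the $n$th mode contributes to the kernel exactly when $G(\lambda,nk)=g$. By \eqref{Gd}, the kernel at $t_*$ is spanned by $Z_*=Z^{t_*}$. Equation \eqref{LZ} also shows that $(0,0,\cos kq)$ is not in the range of $\mathcal L(t_*)$. Differentiating \eqref{LZ} in $t$ and using $\dd G/\dd t>0$, we obtain (H2).

If $W$ is as in (H4), then $W_1$ is a Steklov eigenfunction of one sign with eigenvalue $g$. By Lemma \ref{nodal}, $G=g$. Hence $t=t_*$, and (H4) holds.

At the bifurcation point, and at every Stokes wave, $g=\sigma_1<\sigma_2$. A nearby non-laminar wave has $\sigma_2>g$ and has $g$ as an eigenvalue, so it has $\sigma_1=g$. Thus $f$ has one sign in the half-period, namely that of $\int_0^{L/2}f(q,0)\dd q$. This integral is negative near a Stokes wave, and on the local curve for small $s>0$. This proves (H3) and (H5).
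\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{Gb} and \eqref{Gd} there is exactly one $k_*$ with $G(\lambda,k_*)=g$. Lemma \ref{curve} gives a curve satisfying (1). The bounds (2) follow from Lemma \ref{upper} and from Lemma \ref{lower} with $\eps=\infty$; at $s=0$ they follow from \eqref{Gb}. By Lemma \ref{comp}, the waves on the curve with $h_p\le N$ then lie in a compact subset of $\mathcal O$. The curve eventually leaves this set for every $N$, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}, parts (1) and (2)]
(1) The function $G(\cdot,k)$ increases strictly from $G_0(k)$ to $\infty$. If $G_0(k)<g$, Lemma \ref{curve} gives the curve. Lemma \ref{lower} with $\eps=\infty$ yields
\begin{equation}\label{speed}
(\lambda-\lambda_0)^2\le700\,gL\,(\lambda+2\esssup\Gamma),
\end{equation}
so $\lambda$ is bounded along it. As before, Lemma \ref{comp} gives $\sup h_p\to\infty$.

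Conversely, every non-laminar wave has $\sigma_1\le g$. If such waves converge to the laminar flow with parameter $\lambda$, then $G_0(k)<G(\lambda,k)\le g$.

(2) If $\Gamma\ge0$, then $\Gamma_{\inf}=0$ and $\Gamma\le C|p|$. The test function $(1+p/\eps)_+$ gives $G_0(k)\le C\eps^{1/2}+Ck^2\eps^{3/2}$. Hence $G_0(k)=0$.

Otherwise $\lambda_0>0$. With $\eps=\lambda_0/(4\|\gamma\|_\infty)$ we have $a^2\ge\lambda/2>\lambda_0/2$ on $(-\eps,0)$. Lemma \ref{lower} therefore bounds $L$ from below, uniformly for $\lambda$ in any bounded subset of $(\lambda_0,\infty)$. For large $\lambda$, a uniform lower bound follows from \eqref{speed}.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

In this section $\gamma$ is bounded. For a wave, $\nabla\psi$ is then continuous and belongs to $H^1_{\rm loc}$. Equations \eqref{bern} and \eqref{CR} give $-\Delta\psi=\gamma(\psi)$ a.e. The next estimates depend on the distance from stagnation only at the surface. Part (2) combines Harnack's inequality with the mean-flux identity, as is done in \cite[Section 6]{GWYZ}.

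\begin{lemma}\label{unif}
Consider Stokes waves or laminar flows, possibly with different vorticity functions, such that
\[
\|\gamma\|_\infty\le N,\qquad a_+\le N,\qquad 1/N\le L\le N,\qquad\min_SU\ge1/N .
\]
\begin{enumerate}
\item There are $C$ and $\kappa>0$, depending only on $N$ and $g$, such that
\[
\|\eta\|_{C^{1,\kappa}}+\|\nabla\psi\|_{C^{\kappa}(\overline\Omega)}\le C,\qquad|\psi_x|\le CU,\qquad U\ge1/C\ \text{ on }\{\psi\le1/C\}.
\]
\item If $0<\eps\le\psi_1$ and $\gamma$ is Lipschitz on $(\psi_1-\eps,\psi_1+\eps)$, then $U\ge a(-\psi_1)/C'$ on $\{\psi=\psi_1\}$. Here $C'$ depends also on $\eps$ and on the Lipschitz constant.
\item Let a sequence of such waves have $\lambda_n\to\lambda$ and $\Gamma_n\to\Gamma$ locally uniformly, where $\lambda>-2\inf\Gamma$. Then a subsequence converges to a generalized wave for $(\Gamma,\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On $S$ we have $1+\eta'^2\le N^2(\lambda-2g\eta)$. Since $\eta$ vanishes somewhere, $\eta$ and $\eta'$ are bounded. By \eqref{max}, so are $f$, $P$ and $V$. Moreover
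\[
V^2\ge\lambda-2g\max\eta+2\Gamma(p)\ge N^{-2}-2N|p| .
\]
Hence $U=V\cos\theta\ge1/C$ in a layer $|p|\le1/C$. The local form of \eqref{meyers} bounds $Z$, and therefore $\nabla\psi$ and $\eta'$, in a H\"older norm in half of this layer. The rest of the fluid is at distance at least $1/C$ from $S$. There we apply interior $W^{2,r}$ estimates to $|\Delta\psi|\le N$.

(2) We have $\Delta U+\gamma'(\psi)U=0$ within distance $\eps/C$ of the streamline, and one period of the streamline has length at most $C$. Harnack's inequality gives $\max U\le C'\min U$ on it. By \eqref{mean} and $V\le CU$, we have $\max U\ge a(-\psi_1)/C$.

(3) Part (1) gives a convergent subsequence. The boundary and sign conditions pass to the limit. The function $\Delta\psi_n$ converges weakly-$*$ in $L^\infty$ on compact sets, so the identity $\Delta\psi_n\nabla\psi_n=\nabla(\Gamma_n(-\psi_n))$ passes to the limit as well. Thus $-\Delta\psi=\gamma(\psi)$ a.e.\ on $\{\nabla\psi\ne0\}$. By \eqref{energy} and Fatou's lemma, $\nabla\psi+(0,a(-\psi))$ is square integrable. It is uniformly continuous, so it tends to zero at infinite depth.
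\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(1)]
First let $\gamma$ be Lipschitz. If $\min_SU\ge1/N$ along a sequence $s_j\to\infty$, then Lemma \ref{unif}(1) and (2) bound $U$ from below in the whole fluid. This contradicts Theorem \ref{thm1}(3). Hence $\min_SU\to0$ along $\mathcal K$.

In general, let $\gamma_n$ be mollifications of the even extension of $\gamma$. They are Lipschitz, $\|\gamma_n\|_\infty\le\|\gamma\|_\infty$, and $\Gamma_n\to\Gamma$ uniformly. For large $n$, Theorem \ref{thm1} gives a curve $\mathcal K_n$ for $(\Gamma_n,\lambda)$. By \eqref{G} and \eqref{Gd}, its initial point converges to that of $\mathcal K$.

Fix an integer $j>\lambda^{-1/2}$, and stop $\mathcal K_n$ at the first point where $\min_SU=1/j$. By Theorem \ref{thm1}(2) and Lemma \ref{unif}(1), these arcs lie in a compact metric space. A subsequence therefore converges in the Hausdorff distance to a compact connected set $\mathcal C_j$. By Lemma \ref{unif}(3), $\mathcal C_j$ consists of generalized waves. It contains the initial point of $\mathcal K$ and a wave with $\min_SU=1/j$. We put $\mathcal C=\mathcal K\cup\bigcup_j\mathcal C_j$. The bounds on $L$ pass to the limit.

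Suppose that a point of $\mathcal C_j$ has a flat surface. By \eqref{max}, the approximating waves have $Z_n\to0$ uniformly. So the point is a laminar flow, and $\sigma_1=g$ gives $G(\lambda,k)=g$ in the limit. It is therefore the initial point of $\mathcal K$.
\end{proof}

\begin{lemma}[Dead water]\label{dead}
Assume the hypotheses of Theorem \ref{thm3}(2), and let $N>0$. If $\lambda-\lambda_0$ is sufficiently small, then for every wave in $\mathcal C$ with
\[
\min_SU\ge1/N,\qquad\max|\eta'|\ge1/N,
\]
the set $\{\psi=\psi_0\}$ has non-empty interior.
\end{lemma}
\begin{proof}
\emph{Step 1: estimates that are uniform in $\lambda$.} Here $\lambda_0>0$. Let $\lambda\le\lambda_0+1$. By Lemma \ref{upper} and the proof of Theorem \ref{thm2}(2), $L$ and $1/L$ are bounded independently of $\lambda$, also for the mollified problems. Every wave in $\mathcal C$ is either a wave in the sense of Section 2.3 or a limit of such waves for $\gamma_n$. Thus the estimates of Lemma \ref{unif}(1) hold uniformly for the waves under consideration. Since $\gamma_n\to\gamma$ locally uniformly away from $\psi_0$, we have $-\Delta\psi=\gamma(\psi)$ on $\{\psi\ne\psi_0\}$.

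Put $p_0=-\psi_0$. For a Stokes wave, $P_p=-\partial_q(f/R)$, and $f/R=\psi_x$ has the sign of $-\sin kq$. Hence
\[
k\iint_{p<p_0}|\psi_x\sin kq|\dd q\dd p=\int_0^LP(q,p_0)\cos kq\dd q\le La^2(p_0).
\]
The last step uses $|P|\le\frac12(a^2+V^2)$ and \eqref{mean}. Now $\dd q\dd p=U\dd x\dd y$ and $|\psi_x|\le CU$. With $\zeta=h(\cdot,p_0)$, this inequality and \eqref{mean} give
\begin{equation}\label{small}
\int_0^L|\nabla\psi(x,\zeta(x))|^2\dd x+\iint_{y<\zeta(x)}\psi_x^2|\sin kx|\dd x\dd y\le Ca^2(p_0).
\end{equation}
The functions $\zeta$ are uniformly Lipschitz, and $\psi\to\infty$ at infinite depth for a generalized wave. So \eqref{small} passes to the waves in $\mathcal C$, with $a^2(p_0)=\lambda-\lambda_0$ and with some Lipschitz graph $y=\zeta(x)$ contained in $\{\psi=\psi_0\}$.

\emph{Step 2: passage to the limit.} Suppose that the lemma fails. Then there are $\lambda_j\downarrow\lambda_0$ and waves $\psi_j$ as in the statement such that $\{\psi_j=\psi_0\}$ has empty interior. Since $|\psi_{j,x}|\le-C\psi_{j,y}$, the function $\psi_j$ is monotone in a cone of directions around the vertical. If a vertical line met the level set twice, the level set would contain a rhombus. Thus the level set is exactly the graph of $\zeta_j$.

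Between $\zeta_j$ and $\eta_j$ we have $0\le\psi_j\le\psi_0$ and $-\Delta\psi_j\ge\omega:=\inf_{[0,\psi_0)}\gamma$. If this region contains a horizontal strip of thickness $d$, averaging in $x$ shows that $\omega d^2\le8\psi_0$. Hence the $\zeta_j$ are uniformly bounded.

Along a subsequence, $L_j\to L$, $\eta_j\to\eta$ in $C^1$, $\zeta_j\to\zeta$ uniformly, and $\psi_j\to\psi$ in $C^1_{\rm loc}$ up to the surface. We have $\zeta<\eta$, $\psi=\psi_0$ on $y=\zeta$, and $\max|\eta'|\ge1/N$. On each side of the graph of $\zeta$, the equation $-\Delta\psi=\gamma(\psi)$ holds with the corresponding Lipschitz branch of $\gamma$, extended to $\psi_0$ by continuity. By \eqref{small},
\[
\nabla\psi=0\ \text{ on }y=\zeta(x),\qquad\psi_x=0\ \text{ for }y<\zeta(x).
\]

\emph{Step 3: the limit is flat.} If $\zeta$ were not constant, then $\psi=\psi_0$ on the non-empty open set $\{\min\zeta<y<\zeta(x)\}$. Indeed, every horizontal component of this set ends on the graph. This contradicts $\gamma(\psi_0+)\ne0$. So $\zeta$ is constant.

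By Schauder theory, $\psi$ is $C^2$ up to the line $y=\zeta$ from above, and $\psi_x=\psi_{xy}=0$ on this line. Extend $w=-\psi_x$ by zero below the line. For $0<x<L/2$, it is a non-negative weak solution of $\Delta w+\beta w=0$ with $\beta$ bounded. By Harnack's inequality, $w\equiv0$. As $\psi_y<0$ on $S$, this gives $\eta'\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(2)]
For $\lambda\le\lambda_0+1$ the wavelength is bounded, and $U^2=(\lambda-2g\eta)/(1+\eta'^2)$ on $S$. We can therefore choose $N>1/\delta$ so large that
\[
\max|\eta'|\le1/N\quad\Longrightarrow\quad\min_SU\ge\tfrac12\sqrt{\lambda_0}\ge1/N .
\]
By Lemma \ref{dead}, for $\lambda$ close to $\lambda_0$ every wave in $\mathcal C$ with $\max|\eta'|=1/N$ contains dead water.

On $\mathcal K$ we have $U>0$ everywhere, so the maximal slope never reaches $1/N$ there. Lemma \ref{unif}(1) and (2) then bound $U$ from below on $\{|\psi-\psi_0|\ge\eps\}$. On the other hand, $\mathcal C$ contains waves with $\min_SU$ arbitrarily small, and these have $\max|\eta'|>1/N$. Being connected, $\mathcal C$ contains a wave with $\max|\eta'|=1/N$.
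\end{proof}

We finish with the example announced in Theorem \ref{thm2}.

\begin{proof}[Proof of Theorem \ref{thm2}(3)]
Take $\lambda=1$, and first let $\Gamma=0$. Stokes waves whose maximal slope $\delta$ tends to zero converge to the bifurcation point $k=g$. This follows from \eqref{max} and Lemmas \ref{comp}, \ref{nodal}, \ref{upper} and \ref{lower}. They therefore lie on the local bifurcation curve, on which Stokes' expansion \cite{Stokes} reads $k=g(1+\delta^2+o(\delta^2))$.

Hence we can fix a small $\delta>0$ and then $\eps\in(0,1)$ such that every irrotational Stokes wave with $\lambda=1$ and $\max|\eta'|=\delta$ has $(1-\eps)k>g$. By Lemma \ref{upper} we may also assume that, for any vorticity with $a_+=\lambda=1$, a Stokes wave with $\max|\eta'|\le\delta$ has $U\ge\frac12$ on $S$.

Let $\Gamma_n$ be translates of one smooth non-decreasing function, with $\Gamma_n=0$ on $[-n,0]$ and $\Gamma_n=-(1-\eps)/2$ on $(-\infty,-n-1]$. Then $\lambda_0=1-\eps$ and $\eps\le a^2\le1$. By Theorem \ref{thm3}(1), the curve $\mathcal K$ for $\Gamma_n$ contains a Stokes wave with $\max|\eta'|=\delta$. Let $k_n$ be its wavenumber.

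By Theorem \ref{thm1}(2) and Lemma \ref{unif}, $U$ is bounded below uniformly in $n$, and a subsequence converges to an irrotational Stokes wave of maximal slope $\delta$. Along it $k_n\to k$, where $(1-\eps)k>g$. Keeping only the integral over $(-n,0)$ in the definition of $G_0$ for $\Gamma_n$, we find
\[
G_0(k_n)\ge(1-\eps)k_n\tanh\frac{nk_n}{\sqrt{1-\eps}}\longrightarrow(1-\eps)k>g .
\]
For large $n$ in the subsequence, $\Gamma_n$ and $k_n$ have the required properties.
\end{proof}

\end{document}
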